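# The sharp distortion of oblivious ℓ_p subspace embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $1\le p<2$. We show that the optimal distortion $\kappa$ of an oblivious $\ell_p$ embedding of $d$-dimensional subspaces, with $r$ rows and small failure probability $\delta$, satisfies
$$\kappa^p=1+\Theta\Big(\frac{d}{\delta\log(r/D)}\Big),\qquad D=d+\log(1/\delta),$$
for every $r\ge 2D$. As $\delta\to0$ and $r/D\to\infty$, the implied constant tends to $1$. A matrix of i.i.d. $p$-stable entries attains the bound. This closes the logarithmic gaps in the theorem of Wang and Woodruff. It also raises the lower bound on the number of rows needed for constant distortion from $e^{\Omega(\sqrt d)}$ to the optimal $e^{\Omega(d)}$. We prove versions for finite ambient dimension and for sparse matrices as well.

## 1. Introduction

Throughout, $p\in[1,2)$ is fixed and $\alpha=1-p/2$. We write $\|\cdot\|$ for the $\ell_p$ norm and $|\cdot|$ for the Euclidean norm. A *unit* vector has $\|y\|=1$. Logarithms are natural. Positive constants $c,C$ depend only on $p$ and may change from line to line. A constant $C_\vartheta$ may also depend on $\vartheta$.

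A random $r\times n$ matrix $\Pi$ is a **$(d,\kappa,\delta)$-embedding** if, for every subspace $E\subseteq\mathbb R^n$ of dimension at most $d$,
$$\Pr\big[\ \|y\|\le\|\Pi y\|\le\kappa\|y\|\ \text{ for all }y\in E\ \big]\ge1-\delta .$$
Let $\kappa_p(d,r,\delta;n)$ be the infimum of the achievable $\kappa$. It is nondecreasing in $n$ and nonincreasing in $r$. Put $\kappa_p(d,r,\delta)=\sup_n\kappa_p(d,r,\delta;n)$.

### Previous results

The following are the best bounds known to us. Unless it is displayed, $\delta=1/100$.

* **Lower bound.** The main theorem of Wang and Woodruff [WW] is
$$\kappa^p\ge c\min\{d/\log^2 r,\ (n/r)^\alpha\}.$$
For constant distortion and large $n$, it gives $r\ge e^{\Omega(\sqrt d)}$.
* **Upper bounds for $p=1$.** Sohler and Woodruff [SW] obtained $r,\kappa=O(d\log d)$. Wang and Woodruff obtained $\kappa=O(d)$ with $r=d^{1+\beta}$, for any fixed $\beta>0$, using sparse matrices.
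* **Upper bounds for $1<p<2$.** The bound $\kappa^p=O(d\log d)$ claimed in [MM] and in the first version of [WW] relied on an erroneous statement about well-conditioned bases; see [WY]. Woodruff and Yasuda [WY] proved $\kappa^p=O(d\log d\log\log d)$ with $r=O(d\log d)$. The spanning sets of Bhaskara, Mahabadi and Vakilian [BMV] remove the factor $\log\log d$.
* **Small distortion.** For $p=1$, Li, Woodruff and Yasuda [LWY] obtained distortion $1+\varepsilon$ with $r=\exp(\widetilde O(d/(\varepsilon\delta)))$. For general $p$, and for i.i.d. stable matrices, the known bound on $r$ for constant distortion was doubly exponential in $d$ [WW].

### New results

Set
$$D=d+\log(1/\delta),\qquad L=\log(r/D),\qquad Q=\frac{d}{\delta L}.$$

**Theorem 1.** Let $d\ge1$, $0<\delta\le1/10$ and $r\ge2D$. Write $\kappa=\kappa_p(d,r,\delta)$.

* (a) $\kappa^p\le1+CQ$.
* (b) If $d/\delta\ge C$, then $\kappa^p\ge1+cQ$.
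* (c) For every $\vartheta>0$, if $1/\delta\ge C_\vartheta$ and $r/D\ge C_\vartheta$, then
$$1+(1-\vartheta)Q\ \le\ \kappa^p\ \le\ 1+(1+\vartheta)Q .$$

Both upper bounds are attained by a deterministic multiple of a matrix with i.i.d. symmetric $p$-stable entries.

For $\delta=1/100$, this gives $\kappa^p=\Theta(1+d/\log(r/d))$ for every $r\ge2d+10$. Some consequences are listed below.

| Setting | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| $\kappa^p$ for $2d+10\le r=O(d)$ | $d/\log^2d$ | $d\log d$, using $O(d\log d)$ rows | $\Theta(d)$ |
| $\kappa^p$ for $r=d^{1+\beta}$ | $d/\log^2d$ | $d$ if $p=1$; $d\log d$ if $p>1$ | $\Theta(d/\log d)$ |
| $\log r$ for $\kappa=2$ | $\sqrt d$ | $\widetilde O(d)$ if $p=1$ | $\Theta(d)$ |

More generally, for $0<\varepsilon\le1$ and $d/\delta\ge C$, the least number of rows for distortion $1+\varepsilon$ is $\exp(\Theta(d/(\varepsilon\delta)))$. As $\delta\to0$, it is
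$$\exp\Big((1+o(1))\frac{d}{\delta\,((1+\varepsilon)^p-1)}\Big),$$
uniformly in $d$ and $\varepsilon$. These statements follow by solving for $L$ and using $\log D=o(d/\delta)$.

The next theorem strengthens the main theorem of [WW] at every ambient dimension.

**Theorem 2.**

* (a) For $0<\delta\le1/10$ and $n\ge r\ge2D$,
$$\kappa_p(d,r,\delta;n)^p\ge c\min\{Q,\ (n/r)^\alpha\}.$$
* (b) For $Cd^8\le r\le n$,
$$\kappa_p(d,r,\tfrac1{100};n)^p=\Theta\big(\min\{1+d/\log r,\ (n/r)^\alpha\}\big).$$

Lower bounds for $r<2D$ follow by adding zero rows. We do not claim that the term $(n/r)^\alpha$ is tight when $r<Cd^8$.

Sparse matrices also achieve the optimal order of distortion.

**Theorem 3.** Let $\delta=1/100$ and let $d$ be sufficiently large. For every $n$ there are embeddings with:

* (a) $d^{1+\beta}$ rows, $O_\beta(1)$ nonzeros per column and distortion $O_\beta((d/\log d)^{1/p})$, for any fixed $\beta>0$;
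* (b) $O(d)$ rows, $\operatorname{polylog}d$ nonzeros per column and distortion $O(d^{1/p})$.

### Methods and credit

For the upper bound, we bound the *oscillation* of $\|\Pi y\|^p$ over the unit sphere of $E$, rather than bounding $\Pi$ on each vector of a basis. The logarithm caused by heavy tails then appears only in a centering term common to all $y$, where it reduces the distortion. The tools are Lewis bases, symmetrization and contraction, familiar from non-oblivious sampling [Tal, CP].

For the lower bound, the hard subspace is the range of a tall stable matrix. By our upper bound, this is an almost isometric copy of $\ell_p^d$. Its image under any fixed $\Pi$ is again stable and can be analyzed sharply. Cauchy inputs were used in [LWY] for a different lower bound, on entrywise embeddings.

Theorem 2(a) refines the multiscale test vectors of [WW]. Theorem 3 uses their device of stacking an $\ell_2$ embedding on the sparse stable matrix of [MM], with a different scaling and a new analysis.

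## 2. Preliminaries

Let $\xi$ be symmetric $p$-stable, scaled so that $q(t):=\Pr[|\xi|^p>t]$ satisfies $tq(t)\to1$ as $t\to\infty$. Subscripted $\xi$'s denote independent copies. The sum $\sum_ja_j\xi_j$ has the law of $\|a\|\xi$, and $\xi$ has a continuous positive density [Nol]. These standard facts imply, for all $t>0$,
$$\frac c{1+t}\le q(t)\le\frac Ct,\qquad 1-q(t)\ge e^{-C/t},\qquad \mathbb E|\xi|^{p/2}<\infty.\tag{1}$$

**Lemma 4.** Let $\zeta_j$ be finitely many independent symmetric variables with $\Pr[|\zeta_j|^p>t]\le q(t)$ for all $t$. Let $b_j$ be vectors in a Euclidean space. Put $w=\sum_j|b_j|^p$ and $X=\sum_j\zeta_jb_j$. For every $\vartheta>0$:

* (i) $\Pr[|X|^p>t]\le Cw/t$ for all $t>0$, and $\Pr[|X|^p>t]\le(1+\vartheta)w/t$ for $t\ge C_\vartheta w$.
* (ii) $\mathbb E\min(|X|^p,T)\le(1+\vartheta)w\log(1+T/w)+C_\vartheta w$. If $|\zeta_jb_j|^p\le T$ almost surely for all $j$, the same bound holds for $\mathbb E|X|^p$.

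*Proof.* Call $|\zeta_jb_j|^p$ the size of the $j$-th term. Let $X^{(T)}$ be the sum of the terms of size at most $T$. By symmetry, independence and (1),
$$\mathbb E|X^{(T)}|^2\le\sum_j\int_0^T\frac2p\,t^{2/p-1}\,\frac{C|b_j|^p}{t}\,dt\le CwT^{2/p-1}.\tag{2}$$
Some term has size above $t$ with probability at most $Cw/t$. Together with Chebyshev's inequality for $X^{(t)}$, this gives the first claim of (i).

For the second, fix $\lambda,\beta\in(0,1)$. If $|X|^p>t$, then at least one of the following holds:

* $|X^{(\beta t)}|>\lambda t^{1/p}$;
* two terms have size above $\beta t$;
* one term has size above $(1-\lambda)^pt$.

The total probability is at most
$$\frac wt\Big[\frac{C\beta^{2/p-1}}{\lambda^2}+\frac{Cw}{\beta^2t}+(1-\lambda)^{-p}\sup_{s\ge(1-\lambda)^pt/w}sq(s)\Big].$$
Choose $\lambda$ small, then $\beta$ small, then $t/w$ large.

Integrating (i) over $[0,T]$ gives the first claim of (ii). The second follows from (2) and $|X|^p\le\min(|X|^p,T)+T^{1-2/p}|X|^2$. ∎

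To sum the bounds in (ii), we use Jensen's inequality. If $w_i\ge0$ and $\sum_{i=1}^rw_i=w$, then
$$\sum_{i=1}^rw_i\log(1+T/w_i)\le w\log(1+rT/w).\tag{3}$$

**Lewis bases.** By Lewis's theorem [Lew], a $d$-dimensional subspace $E\subseteq\mathbb R^n$ is the range of an $n\times d$ matrix $U$ whose rows $u_j$ satisfy $\sum_{u_j\ne0}|u_j|^{p-2}u_ju_j^{\mathsf T}=I$. It follows that
$$\sum_j|u_j|^p=d,\qquad |x|\le\|Ux\|\quad\text{for all }x\in\mathbb R^d.\tag{4}$$
The first identity is the trace. The second follows from $|x|^2=\sum_j|u_j|^{p-2}\langle u_j,x\rangle^2\le|x|^{2-p}\|Ux\|^p$. In all upper bounds we may assume $\dim E=d$, and we fix such a $U$.

**Lemma 5.** For independent bounded random vectors $Y_i\in\mathbb R^d$,
$$\mathbb E\sup_{|x|\le1}\Big|\sum_i\big(|\langle Y_i,x\rangle|^p-\mathbb E|\langle Y_i,x\rangle|^p\big)\Big|^2\le16p^2\sum_i\mathbb E|Y_i|^{2p}.$$

*Proof.* Let $\epsilon_i$ be independent random signs. Symmetrization bounds the left side by $4\,\mathbb E\sup_x|\sum_i\epsilon_i|\langle Y_i,x\rangle|^p|^2$.

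The contraction principle [LT, Theorem 4.12] states that, for 1-Lipschitz functions $\varphi_i$ vanishing at $0$ and any bounded set of vectors $t$,
$$\mathbb E\sup_t\Big|\sum_i\epsilon_i\varphi_i(t_i)\Big|^2\le4\,\mathbb E\sup_t\Big|\sum_i\epsilon_it_i\Big|^2 .$$
The function $|s|^p$ is $p|Y_i|^{p-1}$-Lipschitz on $[-|Y_i|,|Y_i|]$. Apply the principle conditionally on the $Y_i$, with $t_i=p|Y_i|^{p-1}\langle Y_i,x\rangle$. The resulting bound is
$$16p^2\,\mathbb E\Big|\sum_i\epsilon_i|Y_i|^{p-1}Y_i\Big|^2=16p^2\sum_i\mathbb E|Y_i|^{2p}.\qquad∎$$

## 3. The upper bounds in Theorem 1

### 3.1 Oscillation

We treat dense and sparse stable matrices together. Let $\nu_{ij}\ge0$ be fixed numbers with $\sum_{i=1}^r\nu_{ij}=1$ for each $j$, and let $G_{ij}=\nu_{ij}^{1/p}\xi_{ij}$. Define
$$X_i=\sum_jG_{ij}u_j,\qquad R=\max_i|X_i|^p,\qquad \mu_T(y)=\sum_i\mathbb E\min(|(Gy)_i|^p,T).$$
The $X_i$ are independent, and $(GUx)_i=\langle X_i,x\rangle$. The numbers $w_i=\sum_j\nu_{ij}|u_j|^p$ sum to $d$. By Lemma 4(i), $\Pr[|X_i|^p>t]\le Cw_i/t$, and
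$$\Pr[R>t]\le\frac{Cd}t\quad(t>0),\qquad \Pr[R>t]\le\frac{(1+\vartheta)d}{t}\quad(t\ge C_\vartheta d).\tag{5}$$

**Proposition 6.** Let $T,z>0$. Except with probability $CdT/z^2+C(d/T)^2$, every unit $y\in E$ satisfies
$$\mu_T(y)-Cd-z\le\|Gy\|^p\le\mu_T(y)+z+R .$$
Moreover, $\mu_T(y)\le C\log(2+rT)$.

*Proof.* Put $Y_i=X_i\mathbf 1\{|X_i|^p\le T\}$. Write $y=Ux$, so that $|x|\le1$ by (4), and let $F(x)=\sum_i|\langle Y_i,x\rangle|^p$.

Except with probability $(Cd/T)^2$, at most one index has $|X_i|^p>T$. In that case $F(x)\le\|Gy\|^p\le F(x)+R$.

Integrating the tail bound gives $\sum_i\mathbb E|Y_i|^{2p}\le CdT$. By Lemma 5 and Markov's inequality, $\sup_{|x|\le1}|F(x)-\mathbb EF(x)|\le z$ except with probability $CdT/z^2$.

Finally, since $|\langle X_i,x\rangle|\le|X_i|$,
$$0\le\mu_T(y)-\mathbb EF(x)\le T\sum_i\Pr[|X_i|^p>T]\le Cd .$$
These three estimates give the first claim. The bound on $\mu_T$ follows from Lemma 4(ii) and (3). ∎

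### 3.2 A uniform lower estimate

For the rest of this section, $G=r^{-1/p}(\xi_{ij})$.

**Proposition 7.** Let $r\ge2D$. With probability at least $1-\delta^2$, every unit $y\in E$ has $\|Gy\|^p\ge\ell$, where $\ell=cL$. If $r/D\ge C_\vartheta$, one may take $\ell=(1-\vartheta)L$.

*Proof.* Let $Z_i=\sum_j\xi_{ij}u_j$, so that $\langle Z_i,x\rangle$ has the law of $\|Ux\|\xi$. In particular, any $d$ of the $Z_i$ are almost surely linearly independent. Let $N_t(x)=\#\{i:|\langle Z_i,x\rangle|^p>t\}$. We claim that, for $t>0$ and $0\le k\le r-d$,
$$\Pr\big[\exists x:\ \|Ux\|=1,\ N_t(x)\le k\big]\le2^d\binom rd\Pr[\mathrm{Bin}(r-d,q(t))\le k].\tag{6}$$

The proof is a sample-compression argument. Given such an $x$, let $I$ be the set of indices with $|\langle Z_i,x\rangle|^p\le t$. It has at least $r-k\ge d$ elements. Hence the polytope $\{v:|\langle Z_i,v\rangle|^p\le t\text{ for }i\in I\}$ is bounded, and it contains $x$. By convexity, it has a vertex $v$ with $\|Uv\|\ge1$. This vertex satisfies $N_t(v)\le k$, and it is determined by $d$ equations $\langle Z_i,v\rangle=\pm t^{1/p}$.

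There are $2^d\binom rd$ choices of such equations. Fix one and condition on its $d$ rows, which determines $v$. If $\|Uv\|\ge1$, each of the other $r-d$ rows is counted in $N_t(v)$ independently with probability at least $q(t)$. This proves (6).

Now take $k=(r-d)/2\ge r/4$, and choose a constant $t_0>0$ with $4(1-q(t_0))\le(4e)^{-4}$. For $t=t_0$, the right side of (6) is at most
$$4^r\big(4(1-q(t_0))\big)^{(r-d)/2}\le e^{-r}\le\delta^2.$$
Outside this event, $\|Gy\|^p\ge t_0/4$ for all unit $y\in E$. This proves the proposition when $\rho=r/D$ is bounded.

For large $\rho$, apply (6) to each integer $1\le t\le\rho^{1-\vartheta}$, with $k=(1-\vartheta)(r-d)q(t)$. We have $2^d\binom rd\le(2e\rho)^D$. By Chernoff's bound, the total failure probability is at most
$$\rho\,(2e\rho)^D\exp(-c\vartheta^2D\rho^\vartheta)\le e^{-2D}\le\delta^2$$
once $\rho\ge C_\vartheta$. Outside this event, every unit $y=Ux$ satisfies
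$$\|Gy\|^p\ge\frac1r\sum_{t\ge1}N_t(x)\ge(1-\vartheta)\Big(1-\frac1\rho\Big)\sum_{1\le t\le\rho^{1-\vartheta}}q(t)\ge(1-3\vartheta)L .$$
Replace $\vartheta$ by $\vartheta/3$. ∎

### 3.3 Conclusion

By stability, $\mu_T(y)$ has the same value $\mu$ for all unit $y$. Let $a=\max(\ell,\mu-Cd-z)$, which does not depend on $E$. Suppose the conclusions of Propositions 6 and 7 hold and $R\le t$. Then every unit $y\in E$ satisfies
$$a\le\|Gy\|^p\le a+Cd+2z+t .$$
So $a^{-1/p}G$ has distortion $\kappa$ with
$$\kappa^p\le1+\frac{Cd+2z+t}{\ell},$$
and its failure probability is at most $\delta^2+CdT/z^2+C(d/T)^2+\Pr[R>t]$.

For (a), take $T=z=t=C'd/\delta$ with $C'$ a large constant.

For (c), take $T=d\delta^{-3/4}$, $z=d\delta^{-15/16}$ and $t=(1+2\vartheta)d/\delta$. By (5), for small $\delta$ the failure probability is at most
$$C\delta^{9/8}+\frac{1+\vartheta}{1+2\vartheta}\,\delta\le\delta .$$
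Also $Cd+2z\le\vartheta d/\delta$ for small $\delta$. Thus $\kappa^p\le1+\frac{1+3\vartheta}{1-\vartheta}Q$, and it remains to rescale $\vartheta$. ∎

## 4. The lower bounds in Theorem 1

Fix $0<\vartheta\le1/10$ and put $\delta'=(1+\vartheta)\delta$. Assume $d/\delta\ge C_\vartheta$. Take any $\varepsilon$ with $1+\varepsilon>\kappa_p(d,r,\delta)^p$. We bound $\varepsilon$ from below.

### 4.1 Reduction to a matrix with stable columns

Apply Theorem 1(a) to the whole space $\mathbb R^d$, with $n$ rows and failure probability $\vartheta\delta$. It gives a scalar $b_n$ such that the $n\times d$ matrix $A=b_n(\xi_{jk})$ satisfies, with probability at least $1-\vartheta\delta$,
$$\|x\|\le\|Ax\|\le(1+o_{n\to\infty}(1))\|x\|\quad\text{for all }x .$$

Take $n$ large, and compose $A$ with an independent, nearly optimal $r\times n$ embedding $\Pi$. By averaging, we can fix a deterministic $\Pi$ such that $B=\Pi A$ satisfies
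$$\Pr\big[\ \|x\|^p\le\|Bx\|^p\le(1+\varepsilon)\|x\|^p\ \text{ for all }x\in\mathbb R^d\ \big]\ge1-\delta'.\tag{7}$$

Let $v_j=b_n\Pi e_j\in\mathbb R^r$, with entries $v_{ij}$, and discard those $v_j$ that vanish. The columns $\sum_j\xi_{jk}v_j$ of $B$ are independent copies of $W=\sum_j\xi_jv_j$. Put
$$a_j=\|v_j\|^p,\qquad m_i=\sum_j|v_{ij}|^p,\qquad M=\sum_ja_j=\sum_im_i>0 .$$
We show that $M$ is at least about $1/L$, and that $\varepsilon$ is at least about $Md/\delta$.

### 4.2 The total mass is large

We claim that
$$1-2\delta^{3/4}\le M\big((1+\vartheta)L+C_\vartheta\big).\tag{8}$$

For $\tau>0$, let $J$ be the set of columns $k$ such that $|\xi_{jk}|^pa_j\le\tau M$ for every $j$. By (1),
$$\Pr[k\in J]\ge\prod_je^{-Ca_j/(\tau M)}=e^{-C/\tau}.$$
Choose $\tau$ and an event $\mathcal G$ as follows.

* If $d\ge\log(1/\delta)$, take $\tau$ to be a constant with $e^{-C/\tau}\ge0.9$. Let $\mathcal G=\{\#J\ge d/2\}$. By Markov's inequality, $\Pr[\mathcal G]\ge0.8$.
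* If $d<\log(1/\delta)$, choose $\tau$ so that $e^{-C/\tau}=\delta^{1/4}$. Let $\mathcal G=\{J\ne\emptyset\}$.

In both cases $\Pr[\mathcal G]\ge\delta^{1/4}$, and $\tau/\#J\le C/D$ on $\mathcal G$.

Condition on a value of $J$ for which $\mathcal G$ holds, and let $x$ be its indicator vector. The variables $\xi_{jk}$ with $k\in J$ remain independent. Each is a stable variable conditioned to lie in a symmetric interval, so it is symmetric with tail at most $q$. Also $|\xi_{jk}v_{ij}|^p\le\tau M$.

Lemma 4(ii) therefore applies to $(Bx)_i$, with $w=m_i\,\#J$ and $T=\tau M$. Summing over $i$ by (3) gives
$$\mathbb E\Big[\frac{\|Bx\|^p}{\|x\|^p}\ \Big|\ J\Big]\le M\Big((1+\vartheta)\log\Big(1+\frac{r\tau}{\#J}\Big)+C_\vartheta\Big)\le M\big((1+\vartheta)L+C_\vartheta\big).$$
On the other hand, by (7), conditionally on $\mathcal G$ this ratio is at least $1$ with probability at least $1-\delta'/\delta^{1/4}\ge1-2\delta^{3/4}$. This proves (8).

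### 4.3 One large coefficient causes a failure

Let $\eta=\Pr\big[\|W\|^p\notin[1,1+\varepsilon]\big]$. Applying (7) to the coordinate vectors gives $(1-\eta)^d\ge1-\delta'$. Hence
$$\eta\le\frac{\delta'}{(1-\delta')d}\le\vartheta.\tag{9}$$
We claim that
$$\varepsilon\eta\ge(1-5\vartheta)M.\tag{10}$$

For real $s,t$,
$$\big||s+t|^p-|s|^p-|t|^p\big|\le4|st|^{p/2}.$$
Indeed, by symmetry and homogeneity we may take $s=1$ and $|t|\le1$. The left side is then at most $4|t|\le4|t|^{p/2}$.

Put $W^j=W-\xi_jv_j$ and $\Gamma_j=4\sum_i|W^j_iv_{ij}|^{p/2}$. Both are independent of $\xi_j$. Summing the scalar inequality over coordinates gives
$$\big|\,\|W\|^p-\|W^j\|^p-|\xi_j|^pa_j\,\big|\le|\xi_j|^{p/2}\,\Gamma_j.\tag{11}$$

By stability and (1), $\mathbb E|W^j_i|^{p/2}\le C\sqrt{m_i}$. Cauchy–Schwarz then gives $\mathbb E\Gamma_j\le C\sqrt{Ma_j}$. So there is $K=K(p,\vartheta)$ such that, for each $j$, with probability at least $1-\vartheta$ both $\Gamma_j\le\sqrt{KMa_j}$ and $|\xi_j|^p\le K$.

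If in addition $\|W\|^p\ge1$, then (11) and $a_j\le M$ give $\|W^j\|^p\ge1-2KM$. By (9), the event
$$\mathcal A_j=\big\{\Gamma_j\le\sqrt{KMa_j},\ \ \|W^j\|^p\ge1-2KM\big\}$$
therefore has probability at least $1-2\vartheta$. It is independent of $\xi_j$.

Let $K'=K'(p,\vartheta)$ be large, and define
$$u=\max\Big(K'M,\ \frac{\varepsilon}{1-\vartheta}\Big),\qquad \mathcal B_j=\{|\xi_j|^pa_j>u\}.$$
On $\mathcal A_j\cap\mathcal B_j$, write $z=|\xi_j|^pa_j$. By (11),
$$\|W\|^p\ge1-2KM+z-\sqrt{KMz}\ge1+(1-\vartheta)z>1+\varepsilon .$$

Let $\lambda=\sum_j\Pr[\mathcal B_j]=\sum_jq(u/a_j)$. Since $u/a_j\ge u/M\ge K'$, for large $K'$ we have $(1-\vartheta)M/u\le\lambda\le\vartheta$. The events $\mathcal B_j$ are independent, so Bonferroni's inequality gives
$$\eta\ge\sum_j\Pr[\mathcal A_j]\Pr[\mathcal B_j]-\sum_{j<k}\Pr[\mathcal B_j]\Pr[\mathcal B_k]\ge(1-2\vartheta)\lambda-\frac{\lambda^2}2\ge(1-4\vartheta)\frac Mu .$$

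By (9) and $d/\delta\ge C_\vartheta$, we have $\eta<(1-4\vartheta)/K'$. This rules out $u=K'M$. Hence $u=\varepsilon/(1-\vartheta)$, and (10) follows.

### 4.4 Conclusion

Combining (8), (9) and (10),
$$\varepsilon\ge\frac{(1-5\vartheta)(1-\delta')(1-2\delta^{3/4})}{1+\vartheta}\cdot\frac{d}{\delta\big((1+\vartheta)L+C_\vartheta\big)} .$$
Let $\varepsilon$ decrease to $\kappa_p(d,r,\delta)^p-1$. Taking $\vartheta=1/10$ and using $L\ge\log2$ proves (b). Taking $\vartheta$ small, and then $\delta$ small and $L$ large, proves the lower bound in (c). This completes the proof of Theorem 1. ∎

## 5. Finite ambient dimension

### 5.1 Proof of Theorem 2(a)

Let $\Pi$ be a $(d,\kappa,\delta)$-embedding. In this proof put $K=\kappa^p$ and $\eta=\delta/d$, so that $Q=1/(\eta L)$.

Since $K\ge1$, we may assume that $\eta L$, and hence $\eta$, is below a small constant. By monotonicity in $n$, we may also assume $n\le\lceil r\eta^{-1/\alpha}\rceil$, because at that value $(n/r)^\alpha\ge Q\log2$ already.

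**Test vectors.** A *scale* is one of the numbers $1,2,4,\dots$, and sums over $k$ run over scales. Let $k_0$ be the least scale that is at least $\eta n/r$. Let $k_1$ be the least scale that is at least $3600\,\eta n/D$. Our assumptions give
$$k_0\le k_1\le n,\qquad \log(k_1/k_0)\le CL,\qquad \eta k_0^\alpha\le2\eta^\alpha .$$
So there is a probability distribution $\pi$ on the scales up to $k_1$ with
$$\pi_{k_1}\ge\tfrac13,\qquad \pi_k\ge c/L\quad(k_0\le k<k_1),\qquad \pi_k\ge c(k/k_0)^\alpha\quad(k<k_0).$$
Because $\eta L$ and $\eta k_0^\alpha$ are small, every $\pi_k$ exceeds $12\eta$.

To draw a test vector $y$, choose $k\sim\pi$ and put independent random signs on a uniformly random $k$-subset of $[n]$. Let $f(\Pi)=\Pr_y[\|\Pi y\|^p>K\|y\|^p]$.

The embedding property, applied to the span of $d$ independent test vectors, gives $\mathbb E[1-(1-f)^d]\le\delta$. So with probability at least $1/2$ we have $(1-f)^d\ge1-2\delta$, which implies $f\le3\eta$. Call $\Pi$ *good* if $f(\Pi)\le3\eta$.

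**Column norms of a good matrix.** Put
$$a_j=\|\Pi e_j\|^p,\qquad N(k)=\#\{j:a_j>Kk\},\qquad \beta_k=kN(k)/n .$$
A random $k$-subset contains some $j$ with $a_j>Kk$ with probability at least $1-e^{-\beta_k}\ge\frac12\min(1,\beta_k)$. By the triangle inequality, one of the two signs of $y_j$ then gives $\|\Pi y\|^p\ge a_j>K\|y\|^p$. Hence a good $\Pi$ satisfies
$$\sum_k\pi_k\min(1,\beta_k)\le12\eta .$$
Since $\pi_k>12\eta$, every $\beta_k$ is less than $1$. Therefore
$$\beta_{k_1}\le36\eta,\qquad \sum_{k_0\le k<k_1}\beta_k\le C\eta L,\qquad \beta_k\le C\eta(k_0/k)^\alpha\quad(k<k_0).\tag{12}$$

Let $H=\{j:a_j>Kk_1\}$. By (12), $\#H\le D/100$. We now bound
$$\Psi=\sum_i\Big(\sum_{j\notin H}\Pi_{ij}^2\Big)^{p/2}.$$
This expression is subadditive in the set of columns. The columns with $Kk_0<a_j\le Kk_1$ contribute at most the sum of their $a_j$, which is at most
$$\sum_{k_0\le k<k_1}2KkN(k)\le CKn\eta L .$$
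For the columns with $a_j\le Kk_0$, (12) gives
$$\sum_{j:\,a_j\le Kk_0}(a_j/K)^{2/p}\le n+Cn\eta\sum_{k<k_0}k^{2\alpha/p}(k_0/k)^\alpha\le n+Cn\eta(\eta n/r)^{2\alpha/p}.$$
Here the sum over $k$ is empty if $k_0=1$. Otherwise it is an increasing geometric sum, and $k_0<2\eta n/r$. By Hölder's inequality and $|\Pi e_j|^2\le a_j^{2/p}$, these columns contribute at most
$$r^\alpha\Big(\sum_{j:\,a_j\le Kk_0}a_j^{2/p}\Big)^{p/2}\le Kn\big((r/n)^\alpha+C\eta\big).$$
Thus every good $\Pi$ satisfies
$$\Psi\le CKn\big(\eta L+(r/n)^\alpha\big).\tag{13}$$

**A contracted vector.** Suppose that $\Psi\le n/40$ for every good $\Pi$. Let $y$ consist of independent random signs on a set that avoids $H$ and has size at least $n/4$. Then $\mathbb E_y\|\Pi y\|^p\le\Psi$ by Jensen's inequality. So $\|\Pi y\|<\|y\|$ with probability at least $0.9$.

We find such a vector inside a random subspace chosen independently of $\Pi$.

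* If $d\ge\log(1/\delta)$, then $\#H\le d/50$. Partition $[n]$ into $d$ fixed blocks of size at most $2n/d$. Let $E$ be spanned by the restrictions of a random sign vector to these blocks. The sum of the restrictions that avoid $H$ has support of size at least $n/4$. So the embedding fails with probability at least $\frac12\cdot0.9>\delta$.
* If $d<\log(1/\delta)$, then $\#H\le\log(1/\delta)/50\le n/2$. Let $E$ be spanned by one vector, with random signs on a uniformly random subset of $[n]$. This subset avoids $H$ and has size at least $n/4$ with probability at least $2^{-\#H}/2\ge\delta^{1/50}/2$. So the embedding fails with probability at least $0.225\,\delta^{1/50}>\delta$.

Both cases contradict the embedding property. Hence some good $\Pi$ has $\Psi>n/40$, and (13) gives $K\ge c/(\eta L+(r/n)^\alpha)$. ∎

### 5.2 Proof of Theorem 2(b)

The lower bound follows from part (a) and $\kappa\ge1$. Theorem 1(a) gives $\kappa^p\le C(1+d/\log r)$. It remains to prove $\kappa^p\le C(n/r)^\alpha$ when $(n/r)^\alpha\le d$.

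We use a balanced CountSketch. Partition $[n]$ uniformly at random into buckets $B_1,\dots,B_r$ of sizes $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$. Two given indices share a bucket with probability at most $1/r$. Let $(Sy)_i=\sum_{j\in B_i}\epsilon_jy_j$, with independent random signs $\epsilon_j$.

Let $\zeta=c_1/d$ for a small constant $c_1$, and put $H=\{j:|u_j|^p>\zeta^2/d\}$. By (4), $\#H\le d^2/\zeta^2$. Choose the constant in the hypothesis on $r$ so that $r\ge1000\,d^4/\zeta^4$. Let $I$ be the set of buckets that meet $H$, and define
$$\omega_i=\sum_{j\in B_i\setminus H}|u_j|^p,\qquad Y_i=\sum_{j\in B_i\setminus H}\epsilon_ju_j .$$
Then
$$\mathbb E\sum_i\omega_i^2\le\zeta^2+d^2/r\le2\zeta^2,\qquad \mathbb E\sum_{i\in I}\omega_i\le d\,\#H/r\le\zeta .$$
Given the partition, the second and fourth moments of a Rademacher sum give $\mathbb E|Y_i|^p\le\omega_i$ and $\mathbb E|Y_i|^{2p}\le3\omega_i^2$.

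Apply Lemma 5 conditionally on the partition, and then Markov's inequality. With probability at least $0.99$, all of the following hold, with $C$ independent of $c_1$:

1. No bucket contains two elements of $H$.
2. $\sum_{i\in I}(\omega_i+|Y_i|^p)\le C\zeta$.
3. For every unit $y\in E$, the sum $\sum_{i\notin I}|(Sy)_i|^p$ is within $C\zeta$ of its expectation over the signs.

Let $y\in E$ be a unit vector. By items 1 and 2, $\|(Sy)_I\|$ is within $(C\zeta)^{1/p}$ of $\|y_H\|$. By Khintchine's and Hölder's inequalities,
$$c(r/n)^\alpha\|y_{B_i}\|^p\le\mathbb E_\epsilon|(Sy)_i|^p\le\|y_{B_i}\|^p .$$
Together with item 3, this gives $\|Sy\|\le C$.

For the lower estimate, if $\|y_H\|^p\ge1/2$ then $\|Sy\|\ge c$. Otherwise, item 2 and $|y_j|\le|u_j|$ show that $\sum_{i\notin I}\|y_{B_i}\|^p\ge1/4$. Item 3 then gives
$$\|Sy\|^p\ge c(r/n)^\alpha-C\zeta\ge\tfrac c2(r/n)^\alpha,$$
since $(r/n)^\alpha\ge1/d$ and $c_1$ is small. Rescaling $S$ completes the proof. ∎

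## 6. Sparse embeddings: proof of Theorem 3

Put $\gamma=1/4$ if $p=1$, and $\gamma=p-1$ if $p>1$. Let $Cd\le r\le d^{1+\gamma}$ and $\Lambda=\log(r/d)$.

Let $S$ be a random matrix with at most $r$ rows, whose columns have Euclidean norm $1$ and at most $s\le\sqrt d$ nonzeros. Suppose that for each $d$-dimensional subspace, with probability at least $0.999$, we have $|y|/2\le|Sy|\le2|y|$ throughout the subspace. Such matrices are known with:

* $O(Bd\log d)$ rows and $s=O(\log_Bd)$, for any $2<B\le d$ [Coh];
* $O(d)$ rows and $s=O(\log^4d)$ [CDDR]. The preprint [Hei] improves this to $s=O(\log d)$.

We construct an embedding with at most $2r$ rows, at most $s+1$ nonzeros per column, and $\kappa^p\le Cd/\Lambda$. The first choice of $S$, with $B$ a small power of $d$, then gives part (a). The second gives part (b).

Let $h:[n]\to[r]$ be uniformly random. Let $G$ have the single nonzero entry $G_{h(j),j}=\xi_j$ in column $j$. Define
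$$\Pi=\begin{pmatrix}\lambda S\\ G\end{pmatrix},\qquad \lambda^p=r^\alpha\Lambda .$$
We show that, with probability at least $0.99$, every unit $y\in E$ has $c\Lambda\le\|\Pi y\|^p\le Cd$. We work on the event that $S$ succeeds on $E$.

**Upper estimate.** Condition on $h$, and apply Proposition 6 and (5) with $T=z=t=Cd$. With probability at least $0.999$, all unit $y\in E$ satisfy $\|Gy\|^p\le Cd$.

If $p>1$, Hölder's inequality gives
$$\|\lambda Sy\|^p\le\lambda^pr^\alpha|Sy|^p\le4r^{2-p}\Lambda\le Cd,$$
because $(1+\gamma)(2-p)=p(2-p)<1$. If $p=1$, the columns of $S$ have $\ell_1$ norm at most $\sqrt s$, so $\|\lambda Sy\|\le\sqrt{rs}\,\Lambda\le Cd$.

**Lower estimate for concentrated vectors.** Let $k=C_2r$ for a large constant $C_2$. Call a unit vector *spread* if $\sum_j\min(|y_j|^p,1/k)\ge1/2$.

If a unit $y\in E$ is not spread, then at most $k$ coordinates carry half of $\|y\|^p$. Hence $|y|^p\ge k^{-\alpha}/2$, and
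$$\|\lambda Sy\|^p\ge\lambda^p|Sy|^p\ge c\Lambda .$$

**Lower estimate for spread vectors.** Let $\sigma_i(y)=\sum_{h(j)=i}|y_j|^p$. Fix a spread vector $y$ and a set $I\subseteq[r]$ with $\#I\ge r/2$. Chernoff's bound, applied to the truncated weights $\min(|y_j|^p,1/k)$, gives $\sum_{i\in I}\sigma_i(y)\ge1/8$ except with probability $e^{-k/32}$.

Take a union bound over all such $I$ and over a $1/16$-net of the spread vectors in $E$, of size at most $33^d$. For large $C_2$ the failure probability is at most $0.001$. The map $y\mapsto(\sum_{i\in I}\sigma_i(y))^{1/p}$ is 1-Lipschitz in $\ell_p$. So for every spread $y\in E$ and every such $I$,
$$\sum_{i\in I}\sigma_i(y)\ge16^{-p}\ge2^{-8}.$$
It follows that, for every spread $y\in E$, at least $r/2$ indices $i$ have $\sigma_i(y)\ge2^{-8}/r$.

Fix such an $h$. The vectors $X_i=\sum_jG_{ij}u_j$ are independent. The sets $\{v\in\mathbb R^d:|\langle v,x\rangle|>1\}$, for $x\in\mathbb R^d$, form a class of VC dimension $O(d)$. For any $r$ fixed points, the expected supremum of the Rademacher sum over such a class is $O(\sqrt{rd})$; see [Ver, §8.3]. By symmetrization and Markov's inequality, with probability at least $0.999$, all the counts
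$$\#\{i:|(Gy)_i|^p>t/r\},\qquad y\in E,\ t>0,$$
are within $C\sqrt{rd}$ of their expectations.

For spread $y$ and $t\ge1$, the expectation is at least $\frac r2\,q(2^8t)\ge cr/t$. So the count is at least $cr/(2t)$ for $1\le t\le c'\sqrt{r/d}$. Summing over the integers $t$ in this range,
$$\|Gy\|^p\ge\frac1r\sum_t\#\{i:|(Gy)_i|^p>t/r\}\ge c\Lambda .$$

The total failure probability is at most $0.004$. Rescaling $\Pi$ proves Theorem 3. ∎
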